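# Capacity Scaling of Massive MIMO under Strong Spatial Correlation: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam, Caire, Debbah and Poor stated a capacity scaling law for multicell massive MIMO in which all users share one pilot symbol and the channel covariances have random eigenspaces of sublinear rank. We derive the law from a dimension count and two elementary inequalities, without random matrix theory. One argument covers both of their eigenvector models, and the same filter serves uplink and downlink. The printed statement needs correction. Its additive $o(1)$ error is false even for one user unless the pilot boost or the coherence block grows, and its leading term can fail when the total rank of the covariances far exceeds the number of antennas. We prove both failures. For the homogeneous network, we also determine the capacity per user up to a constant over the whole range of user numbers and ranks allowed by the original statement.

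## I. Introduction

Channel training limits the number of users that a massive MIMO network can serve. Under isotropic fading, users who reuse a pilot contaminate each other's channel estimates, and their matched-filter rates saturate as the number $M$ of base station (BS) antennas grows [2]. Giving every user its own pilot uses up the coherence block of $T$ symbols.

Spatial correlation changes this picture. Users with orthogonal covariance eigenspaces can share a pilot [3], [4]. More generally, one can project onto the null space of the interfering covariances, as in the block diagonalization of [4] and the subspace filter of Yin, Gesbert and Cottatellucci [5]. Asymptotic linear independence of the covariance matrices already gives unbounded rates [6], even with a bilinear receiver [7].

Nam, Caire, Debbah and Poor [1] considered independent random eigenspaces of dimension at most $r=o(M)$, with $N=o(M)$ users sharing one pilot symbol. Their main result [1, Thm. 2] states that the uplink sum capacity is

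$$\mathcal C_M=\bar{\mathcal C}_M+o(1),\qquad \bar{\mathcal C}_M=\Big(1-\frac1T\Big)\sum_{u=1}^N\log(Pa_u). \tag{1}$$

Here $P$ is the power per user, and $a_u$ is the trace of the covariance of user $u$ at its own BS. The argument in [1], the only one we know of, analyzes a matched filter through extensions of the Bai–Silverstein trace lemma [8] to each eigenvector model. Our results compare with it as follows.

1. *Method.* The proof of the scaling law is contained in Sec. IV-A and IV-B. It uses only the independence, ranks, norms and means of the random covariances.

2. *Precision.* For bounded $N$, the case treated by the proof in [1], we obtain (1) up to an explicit training loss. This loss vanishes when the pilot boost or $T$ grows. If neither grows, (1) is false even for $N=1$.

3. *Number of users.* The leading term of (1) is correct whenever $Nr=o(M)$. The conditions $N=o(M)$ and $r=o(M)$ alone do not suffice, whatever the pilot power.

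Thus (1) cannot be proved in its printed generality. We prove a corrected statement and give the counterexamples.

The reason for the law is that all interfering channels lie in a subspace of dimension at most $Nr$. Discarding this subspace removes interference and pilot contamination exactly. On average, it costs the desired user at most a fraction $Nr/M$ of its energy. What remains is a single-user channel. The projection is the one in [4], [5], and the single-user bound adapts an argument of Biglieri, Proakis and Shamai [9] and Caire [10].

Sec. II gives the model, Sec. III states the results, and Sec. IV proves the scaling law. The appendices treat its limits of validity and are not used in that proof.

*Notation:* Logarithms are natural. We write $A^*$, $\|A\|$ and $\|A\|_F$ for the conjugate transpose, spectral norm and Frobenius norm, and $\mathsf h(\cdot)$ for differential entropy. The symbols $o_{\mathbb P}$ and $O_{\mathbb P}$ denote convergence to zero and boundedness in probability over the covariances, as $M\to\infty$.

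## II. Preliminaries

### A. System Model

There are $L$ cells and $N$ single-antenna users in total. Fading is independent across blocks of $T\ge2$ symbols. Each block has one pilot symbol, common to all users, and $n=T-1$ data symbols. Put $\tau=n/T$.

At a given BS, let $h_j\sim\mathcal{CN}(0,R_j)$ be the channel from user $j$, who may belong to any cell. The BS observes

$$s=\sum_{j=1}^N h_j+\rho^{-1/2}z_0,\qquad y_t=\sum_{j=1}^N h_jx_{jt}+z_t,\quad t=1,\dots,n. \tag{2}$$

All channels and noises $z_t\sim\mathcal{CN}(0,I)$ are independent. We write $Y=[y_1,\dots,y_n]$. The inputs $x_j\in\mathbb C^n$ are independent of the fading and satisfy $\mathbb E\|x_j\|^2\le nP$. The pilot power is $\rho=bP$, where $b\ge1$ is the pilot boost.

As in [1], the fading distribution is known and each BS decodes its own users without cooperation. The ergodic sum capacity $\mathcal C_M$ is conditional on the covariances, so it is a random variable.

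### B. Spatial Correlation Models

The covariances of different links are independent. Their eigenvalues are deterministic; eigenvalues independent of the eigenvectors are handled by conditioning. The eigenvectors are drawn uniformly without replacement from an orthonormal basis of $\mathbb C^M$. This is the DFT basis in the *partial Fourier model*, and an independent Haar basis for each link in the *partial unitary model*. In both models,

$$\mathbb E R=\frac{\operatorname{tr}R}{M}\,I. \tag{3}$$

**Assumption 1 (Strong spatial correlation).** There is a constant $c\ge1$ such that every covariance satisfies

$$\operatorname{tr}R\ge \frac Mc,\qquad \|R\|\le \frac{cM}{\operatorname{rank}R}.$$

The smallest rank $r_0$ tends to infinity, and the largest rank $r$ is $o(M)$. Also, $P\ge1/(cN)$.

The covariance conditions are Assumptions 1 and 2 of [1], read uniformly over the links. They imply $\operatorname{tr}R\le cM$. The power condition covers both normalizations in which [1] states the law: fixed power per user and fixed sum power per cell.

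## III. Main Results

Assumption 1 is in force throughout, and every result holds in both eigenvector models.

### A. Uplink Capacity Scaling

Define the training loss

$$\Delta=\frac1T\log\Big(1+\frac{T-1}{b}\Big)\le\min\Big\{\frac1b,\frac{\log T}{T}\Big\}.$$

**Theorem 1.**

(a) Suppose that $N$ is bounded or, more generally, that $N=o(r_0)$ and $N^2r=o(M)$. Then

$$\bar{\mathcal C}_M-N\Delta-o_{\mathbb P}(1)\le\mathcal C_M\le\bar{\mathcal C}_M+o(1).$$

In particular, (1) holds in probability if $N\Delta\to0$.

(b) If $Nr=o(M)$, then $\mathcal C_M=(1+o_{\mathbb P}(1))\,\bar{\mathcal C}_M$ for any $T$ and $b$.

*Proof:* See Sec. IV-B.

For bounded $N$ and comparable ranks, the convergence is almost sure (Remark 2).

### B. Downlink Capacity Scaling

In the downlink, a BS sends $\sum_u p_ud_u$ to its users over the reciprocal channels $h_j^*$, with unit noise at each user. The precoder $p_u$ depends on the received pilot, $d_u$ is the data symbol, and $\mathbb E\|p_ud_u\|^2\le P$.

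**Corollary 1.** Theorem 1 also holds for the downlink sum capacity.

*Proof:* See Sec. IV-C.

### C. Limits of the Scaling Law

Call the spectra *flat* if every covariance has $r$ nonzero eigenvalues, all equal to $M/r$.

**Proposition 1.** Let $P$ be fixed and the spectra flat. The following bounds hold for all large $M$ and every realization of the eigenvectors.

(a) If $T$ and $b$ are bounded, then $\mathcal C_M\le\bar{\mathcal C}_M-\delta N$ for a constant $\delta>0$.

(b) For any $T$ and $b$, we have $\mathcal C_M\le\bar{\mathcal C}_M-N/(5r)$.

*Proof:* See Appendix A.

In this setting with bounded $N$, formula (1) therefore holds *if and only if* $\Delta\to0$. Indeed, if $\Delta\not\to0$, then $T$ and $b$ are bounded along a subsequence. Part (b) shows that the condition $N=o(r_0)$ in Theorem 1(a) cannot be dropped.

The next result covers the homogeneous network of [1] with no restriction on the product $Nr$.

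**Theorem 2.** Fix $L$, $T$ and $\mathsf{SNR}$. Let each cell have $K=o(M)$ users, let all ranks equal $r$, and let $P=\mathsf{SNR}/K$. For any sequence of pilot boosts $b\ge1$,

$$\frac{\mathcal C_M}{N}=\tau\log(1+\Gamma)+O_{\mathbb P}(1),\qquad \Gamma=\frac{M^2}{K(M+Kr)}.$$

The upper bound holds for every realization of the eigenvectors.

*Proof:* See Appendix B.

Here $\bar{\mathcal C}_M/N=\tau\log(M/K)+O(1)$. So (1) is accurate to a constant per user if and only if $Kr=O(M)$. For example, $K=r=\lceil M^{2/3}\rceil$ satisfies the hypotheses of [1, Thm. 2] and gives $\mathcal C_M=O(N)$, whereas $\bar{\mathcal C}_M\sim(\tau/3)N\log M$.

The discrepancy arises because the proof in [1] discards terms of the SINR denominator that tend to zero. The noise term that it keeps is itself of order $1/(PM)$, so the discarded terms need not be negligible.

## IV. Proofs of the Scaling Law

### A. Two Elementary Lemmas

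The first lemma uses the chain-rule argument of [9] and [10, Lem. 3]. The second is a standard Laplace transform computation.

**Lemma 1.** Let $y=(m+\eta)x+z$, where $m>0$ is constant and $x\sim\mathcal{CN}(0,PI_n)$, $z\sim\mathcal{CN}(0,I_n)$ and the scalar $\eta$ are independent. If $\eta$ is circularly symmetric and $\mathbb E|\eta|^2\le1/\rho$, then

$$I(x;y)\ge n\log(Pm^2)-T\Delta.$$

*Proof:* The chain rule gives $I(x;y)\ge I(x;y|\eta)-I(\eta;y|x)$. The average of $\log|m+\eta|$ over the phase of $\eta$ is $\log\max\{m,|\eta|\}$, so

$$I(x;y|\eta)=n\,\mathbb E\log(1+P|m+\eta|^2)\ge n\log(Pm^2).$$

The Gaussian capacity bound and Jensen's inequality give $I(\eta;y|x)\le\mathbb E\log(1+\|x\|^2/\rho)\le T\Delta$. ∎

**Lemma 2.** If $g\sim\mathcal{CN}(0,\Phi)$ and $\|\Phi\|\le\lambda<\operatorname{tr}\Phi$, then $\mathbb E\|g\|^{-2}\le1/(\operatorname{tr}\Phi-\lambda)$.

*Proof:* By Bernoulli's inequality, each eigenvalue $\phi_i$ of $\Phi$ satisfies $1+t\phi_i\ge(1+t\lambda)^{\phi_i/\lambda}$ for $t\ge0$. Hence

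$$\mathbb E\|g\|^{-2}=\int_0^\infty\mathbb E e^{-t\|g\|^2}dt=\int_0^\infty\frac{dt}{\prod_i(1+t\phi_i)}\le\int_0^\infty\frac{dt}{(1+t\lambda)^{\operatorname{tr}\Phi/\lambda}}=\frac1{\operatorname{tr}\Phi-\lambda}.\qquad∎$$

### B. Proof of Theorem 1

In both parts, $Pa_u\ge M/(c^2N)\to\infty$. Let $\mathcal R_u$ denote the rate of user $u$.

*Converse.* Reveal all channels and all other messages to the BS of user $u$. The coherent single-user capacity and Jensen's inequality give

$$\mathcal R_u\le\tau\,\mathbb E\log(1+P\|h_u\|^2)\le\tau\log(1+Pa_u). \tag{4}$$

Thus $\mathcal C_M\le\bar{\mathcal C}_M+c^2N^2/M$, which proves both upper bounds.

*Achievable rate for fixed covariances.* Let all users send i.i.d. $\mathcal{CN}(0,P)$ symbols. At the BS of user $u$, let $\Pi$ be the orthogonal projector onto the null space of $\sum_{j\ne u}R_j$. Then $\Pi h_j=0$ for $j\ne u$. With $g=\Pi h_u$, the observations (2) become

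$$\Pi s=g+\rho^{-1/2}\Pi z_0,\qquad \Pi y_t=g\,x_{ut}+\Pi z_t.$$

Write $g=\hat g+\tilde g$, where $\hat g=\mathbb E[g\,|\,\Pi s]$, and put $G=\Pi R_u\Pi$. The error $\tilde g$ is Gaussian and independent of $\hat g$. Its covariance $G(I+\rho G)^{-1}$ has norm at most $1/\rho$ and rank at most $r$. The covariance of $\hat g$ therefore has trace at least $\operatorname{tr}(\Pi R_u)-r/\rho$ and norm at most $\|R_u\|$. Set

$$\beta_u=\operatorname{tr}(\Pi R_u)-\frac r\rho-\|R_u\|.$$

If $\beta_u>0$, Lemma 2 gives

$$\mathbb E\|\hat g\|^{-2}\le1/\beta_u. \tag{5}$$

Combining with the unit vector $v=\hat g/\|\hat g\|$ yields

$$v^*y_t=(\|\hat g\|+v^*\tilde g)\,x_{ut}+v^*z_t.$$

Given $\hat g$, this is the channel of Lemma 1 with $m=\|\hat g\|$. By (5) and Jensen's inequality, $\mathbb E\log\|\hat g\|^2\ge\log\beta_u$. All users with $\beta_u>0$ thus simultaneously achieve

$$\mathcal R_u\ge\tau\log(P\beta_u)-\Delta. \tag{6}$$

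*Averaging over the covariances.* Let $\varepsilon_u=1-\beta_u/a_u\ge0$. The projector $I-\Pi$ has rank at most $Nr$ and is independent of $R_u$. By (3), $\mathbb E\operatorname{tr}((I-\Pi)R_u)\le a_uNr/M$. Assumption 1 then gives

$$\mathbb E\varepsilon_u\le\bar\varepsilon:=(1+c^2)\frac{Nr}{M}+\frac{c^2}{r_0}.$$

If $\varepsilon_u\le1/2$, use (6) and $\log(1-\varepsilon_u)\ge-2\varepsilon_u$. Otherwise use $\mathcal R_u\ge0$. This gives

$$\bar{\mathcal C}_M-\mathcal C_M\le N\Delta+2\sum_u\varepsilon_u+\tau\sum_{u:\,\varepsilon_u>1/2}\log(Pa_u). \tag{7}$$

In (a), $N\bar\varepsilon\to0$. Markov's inequality gives $\sum_u\varepsilon_u=o_{\mathbb P}(1)$, so the last sum is empty with probability tending to one.

In (b), $\bar\varepsilon\to0$ and $\bar{\mathcal C}_M/N\to\infty$. The right side of (7) is nonnegative, with mean at most $N(\Delta+2\bar\varepsilon)+2\bar\varepsilon\,\bar{\mathcal C}_M=o(\bar{\mathcal C}_M)$. Markov's inequality completes the proof. ∎

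**Remark 1.** The receiver needs only $R_u$ and the covariance $S=\sum_jR_j+I/\rho$ of its own received pilot, so cells exchange nothing. In the unitary model this is more than the despread covariances used by the receiver of [1], but $S$ is observable locally. In the Fourier model, the filter just deletes the angular components that user $u$ shares with others.

**Remark 2.** If $N$ is bounded and $r=O(r_0)$, the convergence is almost sure. The ratio $\operatorname{tr}((I-\Pi)R_u)/a_u$ is at most $c^2$ times the average of $\|(I-\Pi)f\|^2$ over the sampled eigenvectors $f$ of $R_u$. Given $\Pi$ and the basis, these values are a sample without replacement from a population in $[0,1]$ of mean at most $\theta=Nr/M$.

By Hoeffding's inequality [11, Thms. 1 and 4], their average exceeds a fixed $\delta>e\theta$ with probability at most $(e\theta/\delta)^{\delta r_0}$. This is eventually below $M^{-2}$, as one sees by treating $r\le\sqrt M$ and $r>\sqrt M$ separately. The Borel–Cantelli lemma gives $\varepsilon_u\to0$ almost surely.

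### C. Proof of Corollary 1

Take $p_u=\sqrt{\beta_u}\,\hat g/\|\hat g\|^2$ if $\beta_u>0$, and $p_u=0$ otherwise. Use $\mathcal{CN}(0,P)$ data. The power constraint holds by (5). Since $p_u$ lies in the range of $\Pi$, it reaches no other user in the network. User $u$ sees the gain $h_u^*p_u=\sqrt{\beta_u}+\tilde g^*p_u$, whose second term is circularly symmetric with variance at most $1/\rho$. Lemma 1 gives (6), and (7) follows as before.

For the converse, reveal all channels, pilots and other messages. Let $q$ be the power spent on user $u$ given this information, so that $\mathbb Eq\le P$. Using $1+x\le(1+\sqrt x)^2$, Jensen's inequality and Cauchy–Schwarz,

$$\mathcal R_u\le\tau\,\mathbb E\log(1+q\|h_u\|^2)\le2\tau\log\big(1+\sqrt{Pa_u}\big).$$

The sum exceeds $\bar{\mathcal C}_M$ by at most $2c\sqrt{N^3/M}$. This is $o(1)$ in (a) and $o(N)$ in (b). ∎

## V. Conclusion

The strong-correlation scaling law follows from the fact that the interferers occupy a vanishing fraction of the signal space. Its additive form also requires a vanishing training loss. In the homogeneous network, the gap per user becomes unbounded when $Kr/M\to\infty$.

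We have not determined the exact constant term for fixed $T$ and $b$, the weakest replacement for $N^2r=o(M)$ in Theorem 1(a), or the capacity at fixed $P$ beyond $Nr=o(M)$. The very strong correlation regime of [1, Thm. 4] has different hypotheses and is not treated here.

## Appendix A: Proof of Proposition 1

*Part (a).* Reveal the other users' channels and messages, and restrict to the range of $R_u$. The channel becomes

$$s=w+\rho^{-1/2}z_0,\qquad Y=wx^{\mathsf T}+Z,\qquad w\sim\mathcal{CN}\big(0,\tfrac MrI_r\big).$$

It suffices to show that $J=I(x;Y|s)$ is below $n\log(PM)$ by a positive constant, uniformly over inputs with $\mathbb E\|x\|^2\le nP$. Let $q=\mathbb P(\|x\|^2\le e^{-4}nP)$.

Suppose first that $q>1/2$. Reveal $w$ and the indicator of this event. The coherent bound gives

$$\begin{aligned}J&\le\log2+nq\log(1+e^{-4}PM)+n(1-q)\log\Big(1+\frac{PM}{1-q}\Big)\\&\le n\log(PM)+\log2-n(2-1/e)+o(1).\end{aligned}$$

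Since $2-1/e>\log 2$, this is the required gap.

Now suppose that $q\le1/2$. Given $s$, we have $w\sim\mathcal{CN}(\hat w,\sigma^2I_r)$ with $\sigma^2=(\rho+r/M)^{-1}$. Put $v=\hat w/\|\hat w\|$, and let $w_\perp$ be the component of $w$ orthogonal to $v$. Reveal $V=(s,w_\perp)$. Then

$$w=m+\eta v,\qquad m=\hat w+w_\perp,$$

where $\eta\sim\mathcal{CN}(0,\sigma^2)$ is independent of $V$. Consequently,

$$\mathsf h(Y|V,x)-\mathsf h(Z)=\mathbb E\log(1+\sigma^2\|x\|^2)\ge\tfrac12\log(1+e^{-4}n/b)-o(1).$$

The Gaussian entropy bound for each column of $Y$ and concavity give

$$\begin{aligned}\mathsf h(Y|V)-\mathsf h(Z)&\le n\,\mathbb E\log\det\big(I+Pmm^*+P\sigma^2vv^*\big)\\&=n\,\mathbb E\log\big(1+P(\|m\|^2+\sigma^2)+P^2\sigma^2\|w_\perp\|^2\big)\\&\le n\log(1+PM+r).\end{aligned}$$

The last step uses $\mathbb E\|m\|^2+\sigma^2=M$, $\mathbb E\|w_\perp\|^2\le r\sigma^2$ and $P\sigma^2\le1$. Since $J\le I(x;Y|V)$ and $r=o(M)$, subtracting the two estimates gives the gap.

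*Part (b).* The variable $r\|h_u\|^2/M$ has a gamma distribution of shape $r$. The digamma bound $\psi(r)\le\log r-1/(2r)$ gives $\mathbb E\log\|h_u\|^2\le\log M-1/(2r)$. Lemma 2 gives $\mathbb E\|h_u\|^{-2}\le2/M$. By the first inequality in (4),

$$\mathcal R_u\le\tau\Big(\log(PM)-\frac1{2r}+\frac2{PM}\Big).$$

The claim follows from $\tau\ge1/2$ and $r=o(M)$. ∎

## Appendix B: Proof of Theorem 2

Put $\lambda=cM/r$ and $S=\sum_jR_j+I/\rho$. Note that $NP=O(1)$ and $\operatorname{tr}R_j^2\le c\lambda M$. Implied constants depend only on $c$, $L$, $T$ and $\mathsf{SNR}$.

### A. Upper Bound

We compare the output law with that of a slightly perturbed input. This is a randomized form of the covering bound on mutual information used by Yang and Barron [12].

Fix the covariances and a cell. By Fano's inequality, achievable rates satisfy $T\mathcal R_u\le I(x_u;Y|s,x_{-u})$ up to an arbitrarily small error. Here $x=(x_1,\dots,x_N)$ has the code's input law averaged over blocks, and $x_{-u}$ omits $x_u$.

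Obtain $x'$ from $x$ by adding an independent $\xi\sim\mathcal{CN}(0,DI_n)$ to $x_u$, where $0<D\le P$. Let $p_{s,x}$ be the law of $Y$ given $(s,x)$. The chain rule and the variational bound on mutual information give

$$\begin{aligned}I(x_u;Y|s,x_{-u})&\le I(x_u;x_u+\xi|x_{-u})+I(x_u;Y|s,x')\\&\le n\log(1+P/D)+\mathbb E\,\mathrm{KL}(p_{s,x}\|p_{s,x'}).\end{aligned} \tag{8}$$

For complex Gaussian laws with means $\mu,\mu'$ and covariances $\Sigma,\Sigma'\succeq I$,

$$\mathrm{KL}\le\|\mu-\mu'\|^2+\|\Sigma-\Sigma'\|_F^2. \tag{9}$$

Indeed, the covariance part of the divergence is at most its symmetrization, which equals $\operatorname{tr}\big(\Sigma'^{-1}(\Sigma-\Sigma')\Sigma^{-1}(\Sigma-\Sigma')\big)$.

Write $h_j=R_j^{1/2}\omega_j$, with $\omega=(\omega_j)_j$ standard Gaussian. Given $s$, we have $\omega\sim\mathcal{CN}(\hat\omega,\Omega)$ with $0\preceq\Omega\preceq I$. After stacking the columns of $Y$,

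$$p_{s,x}=\mathcal{CN}(B_x\hat\omega,\ I+B_x\Omega B_x^*),\qquad B_x=[x_1\otimes R_1^{1/2},\dots,x_N\otimes R_N^{1/2}].$$

The difference $\Xi_u=B_{x'}-B_x$ has a single nonzero block, $\xi\otimes R_u^{1/2}$. The mean changes by $\Xi_u\hat\omega=\xi\otimes R_uS^{-1}s$. The covariance changes by $\Xi_u\Omega B_x^*+B_x\Omega\Xi_u^*+\Xi_u\Omega\Xi_u^*$. Summing over the $K$ users of the cell,

$$\begin{aligned}\sum_u\mathbb E\|\Xi_u\hat\omega\|^2&=nD\sum_u\operatorname{tr}(S^{-1}R_u^2)\le nD\lambda M,\\ \sum_u\mathbb E\|\Xi_u\Omega B_x^*\|_F^2&\le nD\lambda\,\mathbb E\|\Omega B_x^*\|_F^2\le nD\lambda\cdot nNP\,cM,\\ \sum_u\mathbb E\|\Xi_u\Omega\Xi_u^*\|_F^2&\le\mathbb E\|\xi\|^4\sum_u\operatorname{tr}R_u^2\le n(n+1)D^2K\,c\lambda M.\end{aligned}$$

The second line holds because different $\Xi_u$ act on different block rows of $\Omega B_x^*$. All three sums are $O(D\lambda M)$, since $KD\le NP=O(1)$.

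Choose $D=\min\{P,Kr/M^2\}$, so that $D\lambda M=O(K)$. Then (8) and (9) give

$$\frac1K\sum_u\mathcal R_u\le\tau\log\Big(1+\frac{M^2}{K^2r}\Big)+O(1).$$

By (4), the same average is at most $\tau\log(1+M/K)+O(1)$. The upper bound follows because $\min\{M/K,\,M^2/(K^2r)\}\le2\Gamma$.

### B. Lower Bound

The null space used in Sec. IV may now be trivial. We use instead a bilinear receiver in the sense of [7], normalized by its response to the pilot.

Let all symbols be i.i.d. $\mathcal{CN}(0,P)$. Fix a user $u$ and a data slot, and drop the index $t$. Since the symbols are independent, the rate $\tau J_u$ is achievable, where $J_u=I(x_u;s,y)$. Let $U$ hold the $r$ eigenvectors of $R_u$, and set

$$A=UU^*-\frac rMI,\qquad F=s^*As,\qquad W=s^*A(y-x_us).$$

Then $\operatorname{tr}A=0$, $\|A\|\le1$ and $\operatorname{tr}A^2\le r$. Write $\mathbb E_0$ for expectation given the covariances, and put $\nu=\mathbb E_0|W|^2$. Since $s^*Ay/F=x_u+W/F$ and $F$ is a function of $s$,

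$$J_u\ge\log(\pi eP)-\mathsf h(W/F\,|\,s)\ge\log(P/\nu)+\mathbb E_0\log F^2. \tag{10}$$

*Contamination terms.* Given $U$, the variables $t_j=\operatorname{tr}(AR_j)$, $j\ne u$, are independent, and they have mean zero by (3). Condition also on the basis from which $R_j$ is drawn. Then $t_j$ is a sum of diagonal entries of $A$ in that basis, sampled without replacement and weighted by the eigenvalues of $R_j$. The entries sum to zero, and distinct draws have nonpositive correlation. Hence

$$\mathbb Et_j^2\le\frac{\operatorname{tr}R_j^2\,\operatorname{tr}A^2}{M}\le c^2M. \tag{11}$$

*Signal term.* We have $\mathbb E_0F=(1-r/M)a_u+\sum_{j\ne u}t_j$. By (11) and Chebyshev's inequality, the event $\mathcal B_u=\{\mathbb E_0F<a_u/2\}$ has probability $O(K/M)$.

The Carbery–Wright inequality [13] states that a nonzero real polynomial $f$ of degree at most two in Gaussian variables satisfies $\mathbb P\big(|f|\le\epsilon(\mathbb Ef^2)^{1/2}\big)\le C\sqrt\epsilon$ for all $\epsilon>0$, with $C$ absolute. Integrating this bound shows that, outside $\mathcal B_u$,

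$$\mathbb E_0\log F^2\ge\log\mathbb E_0F^2-O(1)\ge2\log M-O(1). \tag{12}$$

*Noise and interference term.* The vector

$$d=y-x_us=\sum_{j\ne u}(x_j-x_u)h_j+z-x_u\rho^{-1/2}z_0$$

does not contain $h_u$. It satisfies $\mathbb E_0dd^*\preceq2H$, where $H=I+P\sum_{j\ne u}R_j$. Given the symbols and covariances, $(s,d)$ is circular Gaussian, and $W=s^*Ad$ has mean $\sum_{j\ne u}(x_j-x_u)t_j$. The Gaussian fourth-moment formula gives

$$\mathbb E\nu\le2P\sum_{j\ne u}\mathbb Et_j^2+2\,\mathbb E\operatorname{tr}(AHAS).$$

The first term is $O(M)$ by (11). For the second, $S\preceq R_u+H/P$ and Cauchy–Schwarz give

$$\operatorname{tr}(AHAS)\le\operatorname{tr}(AHAR_u)+P^{-1}\operatorname{tr}(A^2H^2).$$

The matrix $H$ is independent of $U$. Applying (3) to $R_j$ and to $R_j^2$ yields

$$\mathbb EH\preceq O(1)\,I,\qquad \mathbb EH^2\preceq(\mathbb EH)^2+P^2\sum_{j\ne u}\mathbb ER_j^2\preceq O\Big(1+\frac M{Kr}\Big)I.$$

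It follows that $\mathbb E\nu=O(M+Kr)$.

*Combining the terms.* By (10), (12) and $J_u\ge0$,

$$\log(1+\Gamma)-J_u\le O(1)+\frac{\nu}{M+Kr}+\mathbf 1_{\mathcal B_u}\log\Big(1+\frac MK\Big).$$

The right side is nonnegative and has bounded mean, uniformly in $u$. Averaging over the users and applying Markov's inequality proves the lower bound. ∎

## References

[1] J. Nam, G. Caire, M. Debbah, and H. V. Poor, "Capacity scaling of massive MIMO in strong spatial correlation regimes," *IEEE Trans. Inf. Theory*, vol. 66, 2020; arXiv:1812.08898.

[2] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, vol. 9, pp. 3590–3600, 2010.

[3] H. Yin, D. Gesbert, M. Filippou, and Y. Liu, "A coordinated approach to channel estimation in large-scale multiple-antenna systems," *IEEE J. Sel. Areas Commun.*, vol. 31, pp. 264–273, 2013.

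[4] A. Adhikary, J. Nam, J.-Y. Ahn, and G. Caire, "Joint spatial division and multiplexing: The large-scale array regime," *IEEE Trans. Inf. Theory*, vol. 59, pp. 6441–6463, 2013.

[5] H. Yin, D. Gesbert, and L. Cottatellucci, "Dealing with interference in distributed large-scale MIMO systems: A statistical approach," *IEEE J. Sel. Topics Signal Process.*, vol. 8, 2014; arXiv:1310.6674.

[6] E. Björnson, J. Hoydis, and L. Sanguinetti, "Massive MIMO has unlimited capacity," *IEEE Trans. Wireless Commun.*, vol. 17, pp. 574–590, 2018.

[7] D. Neumann, T. Wiese, M. Joham, and W. Utschick, "A bilinear equalizer for massive MIMO systems," *IEEE Trans. Signal Process.*, vol. 66, 2018; arXiv:1707.09940.

[8] Z. D. Bai and J. W. Silverstein, "No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices," *Ann. Probab.*, vol. 26, pp. 316–345, 1998.

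[9] E. Biglieri, J. Proakis, and S. Shamai, "Fading channels: Information-theoretic and communications aspects," *IEEE Trans. Inf. Theory*, vol. 44, pp. 2619–2692, 1998.

[10] G. Caire, "On the ergodic rate lower bounds with applications to massive MIMO," *IEEE Trans. Wireless Commun.*, vol. 17, 2018; arXiv:1705.03577.

[11] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, pp. 13–30, 1963.

[12] Y. Yang and A. Barron, "Information-theoretic determination of minimax rates of convergence," *Ann. Statist.*, vol. 27, pp. 1564–1599, 1999.

[13] A. Carbery and J. Wright, "Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$," *Math. Res. Lett.*, vol. 8, pp. 233–248, 2001.
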